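\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\BS}{\mathbb S}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\newtheorem{theor}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{quest}{Question}[section]

\title{Hausdorff Measures and Cicho\'n's Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $\N$ be the Lebesgue null ideal and, for $0<s<1$, let $\N^s$ be the null ideal of $s$-dimensional Hausdorff measure. It is shown to be consistent that $\cov(\N^s)$, $\non(\N^s)$ and the ten cardinals of Cicho\'n's maximum are all different. It is also determined, for any two gauge functions of positive dimension, whether their covering numbers and uniformities can be separated by forcing. In particular, the gauge $t\varphi(\log 1/t)$ always has the same invariants as $t^s$ if and only if $\varphi$ eventually exceeds some iterate of the logarithm.
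\end{abstract}
\maketitle

\section{Introduction}

A function $\varphi:\omega\to[1,\infty)$ will be called a {\em weight} if it is nondecreasing and unbounded, $\varphi(n+1)\leq 2\varphi(n)$ for all $n$, and there is $\gamma<1$ such that $\varphi(n)\leq 2^{\gamma n}$ for all large $n$. If $\varphi$ is a weight, or the constant function $1$, and $w\subseteq 2^{<\omega}$ then let
$$|w|_\varphi=\sum_{\tau\in w}2^{-|\tau|}\varphi(|\tau|)\qquad\text{and}\qquad [w]_\infty=\{y\in 2^\omega:(\exists^\infty n)\ y\restriction n\in w\}.$$
The subsets of the sets $[w]_\infty$ with $|w|_\varphi<\infty$ form an ideal $\N_\varphi$. It is the null ideal of the Hausdorff measure with gauge $h(2^{-n})=2^{-n}\varphi(n)$, and binary expansion shows that it makes no difference to its cardinal invariants whether $2^\omega$ or $[0,1]$ is used. The constant function gives the Lebesgue null ideal $\N$. For $0<s<1$ the weight $2^{(1-s)n}$ gives the null ideal $\N^s$ of $s$-dimensional Hausdorff measure.

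Fremlin \cite[534B]{fremlin} showed that $\N^s$ has the same additivity and cofinality as $\N$ and that
$$\cov(\N)\leq\cov(\N^s)\leq\non(\M),\qquad \cov(\M)\leq\non(\N^s)\leq\non(\N)$$
where $\M$ is the meagre ideal. The consistency of $\non(\N^s)<\non(\N)$ is due to Shelah and Stepr\=ans \cite{ShSt} and that of $\cov(\N)<\cov(\N^s)$ to Elekes and Stepr\=ans \cite{ElSt}. Goto \cite{goto1} simplified the first of these proofs and also obtained many different values for certain gauges associated with Yorioka ideals. It was asked in \cite[Question 7.1]{ShSt} and \cite[Problem 5.4]{ElSt} whether the invariants of $\N^s$ and $\N^t$ can differ. Goto \cite{goto2} has recently shown that they can not, using the Furstenberg set theorem of Ren and Wang; as he explains, the case of the uniformity also follows from a zero-one law of Y.~Wang for Turing ideals. The invariants are therefore constant along the gauges $t^s$ but can change on arriving at $t$, and the question remains for the gauges in between.

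\begin{quest}\label{q1}
For which weights $\varphi$ and $\psi$ can the covering numbers, or the uniformities, of $\N_\varphi$ and $\N_\psi$ be different?
\end{quest}

There is a second gap. In the models of \cite{ShSt} and \cite{ElSt} the continuum is $\aleph_2$, which leaves no room for an invariant of $\N^s$ to lie strictly between the two bounds given by Fremlin. On the other hand, the entries of Cicho\'n's diagram can take ten different values at once \cite{GKS,GKMS}, a configuration known as Cicho\'n's maximum.

\begin{quest}\label{q2}
Can $\cov(\N^s)$ and $\non(\N^s)$ differ from every entry of Cicho\'n's diagram? Can they be added to Cicho\'n's maximum?
\end{quest}

Both questions will be answered. For a weight $\varphi$ let
$$\ell_\varphi(t)=\min\{n:\varphi(n)\geq t\}\qquad\text{and}\qquad F_\varphi(t)=2^t+\ell_\varphi(t)$$
and let $F_\varphi^j$ be the $j$-th iterate of $F_\varphi:\omega\to\omega$. Define $\psi\prec\varphi$ to mean that
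$$(\forall j)(\exists^\infty t)\ \ \psi(F^j_\varphi(t))\leq t .$$
It will be shown that if $\psi\prec\varphi$ then $\cov(\N_\psi)<\cov(\N_\varphi)$ and $\non(\N_\varphi)<\non(\N_\psi)$ can be forced, while if $\psi\not\prec\varphi$ then both inequalities are refutable in ZFC (Corollary~\ref{dichotomy}). So Goto's theorem extends to gauges such as $t\log\log\log(1/t)$ but not to $t\log^*(1/t)$. Moreover, if $\psi=1+\log^*$ then, by Theorem~\ref{main}, it is consistent that
\begin{multline*}
\aleph_1<\add(\N)<\cov(\N)<\cov(\N_\psi)<\cov(\N^s)<\fb<\non(\M)\\
<\cov(\M)<\fd<\non(\N^s)<\non(\N_\psi)<\non(\N)<\cof(\N)<\fc .
\end{multline*}
The same is true when $\cov(\N^s)$ is interchanged with $\fb$ and $\non(\N^s)$ with $\fd$. Any finite number of weights can be accommodated and no large cardinals are used.

The main point is a ccc partial order which raises $\cov(\N_\varphi)$ and whose finite support iterations leave $\cov(\N_\psi)$ small whenever $\psi\prec\varphi$. This rests on a finite, quantitative form of a pigeonhole principle of Stepr\=ans \cite{step}. The methods of \cite{GMS} and \cite{GKMS} then take care of the other cardinals.

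Lebesgue measure on $2^\omega$ is denoted by $\lambda$, and $[\tau]$ is the set of reals extending $\tau$. If $\sqsubset$ is a relation between two sets $X$ and $Y$ then $y$ {\em bounds} $x$ if $x\sqsubset y$. The least size of a subset of $X$ with no common bound is $\fb(\sqsubset)$, and the least size of a subset of $Y$ containing a bound for each $x\in X$ is $\fd(\sqsubset)$. For $|v|_\varphi<\infty$ and $y\in2^\omega$ write $v\sqsubset_\varphi y$ if $y\notin[v]_\infty$. Then $\fb(\sqsubset_\varphi)=\cov(\N_\varphi)$ and $\fd(\sqsubset_\varphi)=\non(\N_\varphi)$.

\section{The Partial Order Associated with a Weight}

For $w\subseteq2^{<\omega}$ let $K_w=2^\omega\setminus\bigcup_{\tau\in w}[\tau]$.

\begin{defin}
If $\varphi$ is a weight or the constant $1$ then $\QQ_\varphi$ consists of all $w\subseteq 2^{<\omega}$ such that $|w|_\varphi<\infty$ and $\lambda(K_w)>0$. Larger sets are stronger conditions. The {\em pieces} of $\QQ_\varphi$ are the sets
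$$\QQ_\varphi^k=\{w:|w|_\varphi\leq k\text{ and }\lambda(K_w)\geq1/k\}\qquad(k\geq1).$$
\end{defin}

Finitely many conditions have a common extension if and only if the corresponding closed sets meet in a set of positive measure, and in that case their union is one. Hence $\QQ_\varphi$ is ccc. The conditions $w$ for which $K_w$ has small diameter are dense, so the sets $K_w$ with $w$ in the generic filter have a single common point $y$. If $|v|_\varphi<\infty$ then the conditions containing all but finitely many members of $v$ are dense. Therefore $v\sqsubset_\varphi y$ for all such $v$ in the ground model.

What distinguishes a weight from the constant $1$ is the uniform estimate
\begin{equation}\label{tail}
\lambda\Big(\bigcup\{[\tau]:\tau\in w\text{ and }|\tau|>\ell\}\Big)\leq \frac{k}{\varphi(\ell)}\qquad\text{for }w\in\QQ^k_\varphi .
\end{equation}
It makes $\QQ_\varphi$ resemble the eventually different forcing $\EE$. The conditions of $\EE$ are pairs $(s,S)$ where $s\in\omega^{<\omega}$ and $S$ is a sequence of finite subsets of $\omega$ of bounded size. The pair $(s',S')$ extends $(s,S)$ if $s\subseteq s'$, $S(i)\subseteq S'(i)$ for all $i$, and $s'(i)\notin S(i)$ for $|s|\leq i<|s'|$. A {\em piece} of $\EE$ is obtained by fixing $s$ and a bound on the sizes. Each piece of $\EE$ is centred.

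Let $D$ be an ultrafilter on $\omega$. The {\em $D$-limit} of a sequence $\{w_n\}_{n\in\omega}$ from one piece of $\QQ_\varphi$ is $\{\tau:\{n:\tau\in w_n\}\in D\}$. The $D$-limit of a sequence $\{(s,S_n)\}_{n\in\omega}$ from one piece of $\EE$ is $(s,S)$ where $S(i)=\{u:\{n:u\in S_n(i)\}\in D\}$. For $\EE$ the next lemma is from \cite{GMS} and goes back to Miller \cite{miller}.

\begin{lemma}\label{limit}
In $\EE$, and in $\QQ_\varphi$ for any weight $\varphi$, each piece is closed under $D$-limits. If $q$ extends the $D$-limits of finitely many sequences from a piece then, for $D$-almost all $n$, the condition $q$ and the $n$-th terms of these sequences have a common extension.
\end{lemma}
\begin{proof}
Each finite subset of the limit of $\{w_n\}_{n\in\omega}$ is contained in some $w_n$, so $\QQ_\varphi^k$ is closed under limits. Given $m$ sequences from $\QQ_\varphi^k$, choose $\ell$ such that $mk/\varphi(\ell)<\lambda(K_q)$. For $D$-almost all $n$, every string of length at most $\ell$ in one of the $n$-th terms already belongs to $q$. By (\ref{tail}) the union of $q$ and these terms is a condition.

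The pieces of $\EE$ are closed under limits for the same reason. If $q=(s',S')$ extends the limit of $\{(s,S_n)\}_{n\in\omega}$ then, for $D$-almost all $n$, $s'(i)\notin S_n(i)$ whenever $|s|\leq i<|s'|$. A common extension is obtained by keeping the stem $s'$ and taking the pointwise union of the second coordinates.
\end{proof}

\section{Large Families of Small Sets}

Throughout this section a weight $\varphi$ and an integer $k\geq1$ are fixed, $F=F_\varphi$, and $B$ denotes a nonempty finite set.

\begin{defin}
A family $X$ of subsets of $B$ is {\em $0$-large} if $\bigcup X=B$. It is {\em $(r+1)$-large} if for every choice of $w_a\in\QQ^k_\varphi$, for $a\in X$, there is an $r$-large $X'\subseteq X$ such that $\lambda(\bigcap_{a\in X'}K_{w_a})>0$.
\end{defin}

Once the finitely many $r$-large families are known, the failure of $(r+1)$-largeness is a $\Sigma^1_1$ statement. By induction, largeness is absolute for generic extensions. The goal is to find $r$-large families whose members are small compared with $B$.

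\begin{defin}
A probability density $f$ on $2^\omega$ is {\em admissible} if $\int_{K_w}f\,d\lambda\geq\frac1{2k}$ for all $w\in\QQ_\varphi^k$. An {\em $r$-source} is a probability measure on $(2^\omega)^r$ with density $\prod_{i=1}^rf_i(y_1,\dots,y_i)$, where each $f_i$ is Borel and each function $f_i(y_1,\dots,y_{i-1},\cdot)$ is admissible.
\end{defin}

The next lemma is a finite counterpart of Theorem 6.1 of \cite{step}. The use of a random set for the values with small fibres, and of induction on the dimension for the others, is taken from that proof. A similar induction is behind the $\log^*$ lower bound of Sanghvi and Vadhan for random selection \cite{SV}. What is needed here is an explicit error term which depends on neither $B$ nor $U$.

\begin{lemma}\label{pigeon}
Let $m\geq d\geq\max\{k,8\}$ be integers and let $U$ be a Borel function from $(2^\omega)^r$ to the subsets of $B$ of size at most $m$. Then there are $a\subseteq B$ and an $r$-source $\rho$ such that
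$$|a|\leq\frac{2r|B|}{d}+F^{4r}(m)\qquad\text{and}\qquad\rho(\{\bar y:U(\bar y)\not\subseteq a\})\leq\frac rd .$$
\end{lemma}
\begin{proof}
Use induction on $r$. If $r=0$ let $a$ be the only value of $U$. If $r>0$ let
$$\beta=\frac1{2d^m},\qquad\eta=\frac{1}{12md^{2m+1}},\qquad\ell=\ell_\varphi(4k^2d^m).$$
For $\tau\in2^\ell$ let $\lambda_\tau$ be normalized Lebesgue measure on $[\tau]$. For $\bar y\in(2^\omega)^{r-1}$ let
$$U'(\bar y)=\{b\in B:(\exists\tau\in2^\ell)\ \lambda_\tau(\{y:b\in U(\bar y,y)\})>\eta\}.$$
Then $U'$ is Borel and $|U'(\bar y)|\leq2^\ell m/\eta$. Both $4k^2d^m$ and $m/\eta$ are at most $12m^{2m+3}\leq2^{2^m}\leq F^2(m)$. Hence $\ell+2^m\leq F^3(m)$ and $|U'(\bar y)|\leq F^4(m)$. The induction hypothesis, with $F^4(m)$ in place of $m$, gives $a'$ and an $(r-1)$-source $\rho'$ such that
$$|a'|\leq\frac{2(r-1)|B|}d+F^{4r}(m)\qquad\text{and}\qquad\rho'(\{\bar y:U'(\bar y)\not\subseteq a'\})\leq\frac{r-1}d .$$

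Now form $a_0\subseteq B$ by including each point independently with probability $1/d$. Put $V(\bar y,y)=U(\bar y,y)\setminus U'(\bar y)$ and consider the random variables
$$Z(\bar y,\tau)=\lambda_\tau(\{y:V(\bar y,y)\subseteq a_0\}).$$
The mean of $Z(\bar y,\tau)$ is at least $d^{-m}=2\beta$. The events $V(\bar y,y)\subseteq a_0$ and $V(\bar y,y')\subseteq a_0$ are independent unless the two sets meet and, for each $y$, the set of $y'$ for which they do has $\lambda_\tau$-measure at most $m\eta$. So the variance is at most $m\eta$. Call $(\bar y,\tau)$ bad if $Z(\bar y,\tau)<\beta$. By Chebyshev's Inequality each pair is bad with probability at most $m\eta/\beta^2=\frac1{3d}$.

Give the pairs the product of $\rho'$ and the uniform measure on $2^\ell$. By Markov's Inequality the bad pairs have measure greater than $1/d$ with probability at most $1/3$, and $|a_0|>2|B|/d$ with probability at most $1/2$. Fix $a_0$ for which neither happens and let $a=a'\cup a_0$. This has the required size.

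For $y\in[\tau]$ define $f_r(\bar y,y)=1$ if $(\bar y,\tau)$ is bad. Otherwise let $f_r(\bar y,y)$ be $1/Z(\bar y,\tau)$ if $V(\bar y,y)\subseteq a_0$ and $0$ if not. The density $f_r(\bar y,\cdot)$ is bounded by $1/\beta$ and gives mass $2^{-\ell}$ to each $[\tau]$ with $\tau\in2^\ell$. If $w\in\QQ^k_\varphi$ it follows from (\ref{tail}) that
$$\int_{K_w}f_r(\bar y,y)\,dy\geq\lambda(K_{w\cap2^{\leq\ell}})-\frac{k}{\beta\varphi(\ell)}\geq\frac1k-\frac1{2k}.$$
So $\rho'$ and $f_r$ determine an $r$-source $\rho$. If $U'(\bar y)\subseteq a'$ and $(\bar y,y\restriction\ell)$ is not bad then $U(\bar y,y)\subseteq a$, except on a $\rho$-null set. The two ways of failing have total measure at most $(r-1)/d+1/d$.
\end{proof}

\begin{lemma}\label{large}
If $d\geq\max\{k,8\}$ and $d>r(2k)^r$ then the family $X$ of all $a\subseteq B$ such that $|a|\leq 2r|B|/d+F^{4r}(d)$ is $r$-large.
\end{lemma}
\begin{proof}
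Suppose not. For each $j\geq1$ and each family which is not $j$-large fix conditions witnessing this. Families $X(\bar y)\subseteq X$, which are not $(r-i)$-large, will be defined for $\bar y\in(2^\omega)^i$ and $i\leq r$. Let $X(\emptyset)=X$. If $i<r$ and $\{w_a\}_{a\in X(\bar y)}$ is the witness for $X(\bar y)$, let
$$X(\bar y,y)=\{a\in X(\bar y):y\in K_{w_a}\}$$
unless this family is $(r-i-1)$-large, in which case let $X(\bar y,y)=\emptyset$. By the choice of the witness, the exceptional $y$ form a null set. All of this is Borel in $\bar y$.

For $\bar y\in(2^\omega)^r$ let $U(\bar y)$ be the singleton of the first point of $B\setminus\bigcup X(\bar y)$ in some fixed ordering. Lemma~\ref{pigeon}, with $m=d$, gives $a\in X$ and an $r$-source $\rho$. By admissibility, applied to one coordinate after another, $a\in X(\bar y)$ with $\rho$-probability at least $(2k)^{-r}>r/d$. But $a\in X(\bar y)$ implies that $U(\bar y)\not\subseteq a$, and this is a contradiction.
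\end{proof}

\begin{corol}\label{smalllarge}
Suppose that $\psi$ is a weight or the constant $1$ and that $\psi\prec\varphi$. For all $r\in\omega$ and $\epsilon>0$ there are $L\in\omega$ and an $r$-large family of subsets of $2^L$ each of whose members $a$ satisfies $|a|_\psi\leq\epsilon$.
\end{corol}
\begin{proof}
Choose a large $t$ such that $\psi(L)\leq t$, where $L=F^{4r+1}(t)$. Apply Lemma~\ref{large} with $B=2^L$ and $d=t^2$. Since $t^2\leq F(t)\leq L$ it follows that $F^{4r}(d)\leq L\leq2^L/t^2$. Hence $|a|_\psi=|a|2^{-L}\psi(L)\leq(2r+1)/t$ for every member $a$ of the family.
\end{proof}

\section{The Definition of the Iteration}\label{iteration}

Fix $e\geq1$ and weights $\varphi_1,\dots,\varphi_e$, let $\varphi_0=1$, and suppose that
\begin{equation}\label{chain}
\varphi_j\prec\min\{\varphi_{j+1},\dots,\varphi_e\}\qquad\text{for }j<e.
\end{equation}
The minimum is a weight, and the case $j=0$ is automatic. Such sequences exist for every $e$ and $\varphi_e$: if $\varphi$ is a weight and $\psi(n)$ is the minimum of $\varphi(n)$ and the least $t\geq1$ such that $F_\varphi^t(t)\geq n$, then $\psi$ is a weight, $\psi\leq\varphi$ and $\psi\prec\varphi$.

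Besides the relations $\sqsubset_{\varphi_j}$, three familiar relations with domain $\omega^\omega$ are needed. Their invariants are computed in Sections 2.3 and 2.4 of \cite{BJ}.
\begin{itemize}
\item $x\in^*y$ means that $x(n)\in y(n)$ for almost all $n$, where $y(n)\subseteq\omega$ and $|y(n)|\leq2^n$. Here $\fb(\in^*)=\add(\N)$ and $\fd(\in^*)=\cof(\N)$.
\item $x\leq^*y$ means that $x(n)\leq y(n)$ for almost all $n$. The invariants are $\fb$ and $\fd$.
\item $x\neq^*y$ means that $x(n)\neq y(n)$ for almost all $n$. Here $\fb(\neq^*)=\non(\M)$ and $\fd(\neq^*)=\cov(\M)$.
\end{itemize}
Let $J=e+3$ and let $\sqsubset^0,\dots,\sqsubset^J$ be one of the two lists
\begin{equation}\label{lists}
\begin{gathered}
\in^*,\ \sqsubset_{\varphi_0},\dots,\sqsubset_{\varphi_{e-1}},\ \sqsubset_{\varphi_e},\ \leq^*,\ \neq^*\\
\in^*,\ \sqsubset_{\varphi_0},\dots,\sqsubset_{\varphi_{e-1}},\ \leq^*,\ \sqsubset_{\varphi_e},\ \neq^* .
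\end{gathered}
\end{equation}
Let $\BS_i$ be the corresponding ccc partial order adding a $\sqsubset^i$-bound for the ground model, namely localization forcing, $\QQ_{\varphi_j}$, Hechler forcing or $\EE$. Localization forcing is regarded as a single piece, and a piece of Hechler forcing is the centred set of conditions with a given stem. So each $\BS_i$ is the union of countably many pieces.

Fix a cardinal $\chi=\chi^{\aleph_0}$, let $\kappa_{-1}=\chi$ and $\kappa_{j+1}=\kappa_j^+$, and let $\Lambda=\kappa_{2J+1}$. Then $\kappa_j^{\aleph_0}=\kappa_j$ for each $j$. Until the end of Section~\ref{submodel} it is assumed that $\Lambda^{<\Lambda}=\Lambda=2^{\aleph_1}$. A {\em model} will be an elementary submodel of $H(\Theta)$, for a fixed large regular $\Theta$, which is closed under countable sequences.

A finite support iteration $\{\PP_\alpha,\dot Q_\alpha\}_{\alpha\in\Lambda}$ with limit $\PP$ will be constructed. Each $\dot Q_\alpha$ names the set of values of a set $T_\alpha$ of $\PP_\alpha$-names, and the conditions are the finite functions $p$ such that $p(\alpha)\in T_\alpha$ for $\alpha$ in the domain of $p$. In particular, any restriction of a condition is a condition. The coordinates are of the following kinds.
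\begin{itemize}
\item There are $\Lambda$ Cohen coordinates. For these $T_\alpha=\omega^{<\omega}$ and the generic real is called $c_\alpha$.
\item Every other $\alpha$ has a type $i\leq J$ and comes with a model $M_\alpha$ of size $\kappa_{2i-1}$ such that $\PP_\alpha\in M_\alpha$. The set $T_\alpha$ consists of the nice $\PP_\alpha$-names $\dot q\in M_\alpha$ for which there is a piece of $\BS_i$ such that every condition forces $\dot q$ to lie in that piece.
\end{itemize}
In the second case, mixing names in $M_\alpha$ shows that $Q_\alpha=\BS_i\cap M_\alpha[G_\alpha]$. By elementarity, finitely many members of $Q_\alpha$ with a common extension in $\BS_i$ have one in $Q_\alpha$, and dense subsets of $\BS_i$ which belong to $M_\alpha[G_\alpha]$ have dense trace on $Q_\alpha$. So $Q_\alpha$ is ccc and adds a $\sqsubset^i$-bound for the reals of $M_\alpha[G_\alpha]$. Since $\Lambda^{<\Lambda}=\Lambda$, the usual bookkeeping can put each set of at most $\kappa_{2i-1}$ nice names for reals into $M_\alpha$ for cofinally many $\alpha$ of type $i$. This will be done, so that:
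\begin{itemize}
\item[($*$)] for each $i\leq J$ and each set of fewer than $\kappa_{2i}$ nice $\PP$-names for members of the domain of $\sqsubset^i$ there is a name which is forced to bound them all.
\end{itemize}

One more demand will be made on the models. Call $\alpha$ {\em late} if its type comes after that of $\leq^*$. The iterand at a late coordinate is part of $\EE$ or, for the second list, possibly of $\QQ_{\varphi_e}$. The {\em cells} at $\alpha$ are
\begin{itemize}
\item the singletons of members of $T_\alpha$, provided that $\alpha$ does not have type $J$
\item for each piece, the set of names in $T_\alpha$ forced to lie in that piece, provided that $\alpha$ is late.
\end{itemize}
A cell is {\em centred} if it is a singleton or $\alpha$ has type $J$. Every member of $T_\alpha$ belongs to a centred cell. The next lemma uses the ultrafilter limit method of Goldstern, Mej\'{\i}a and Shelah \cite{GMS}. The proof is given because the pieces of $\QQ_{\varphi_e}$ are not centred.

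\begin{lemma}\label{ultra}
The iteration can be constructed so that the following holds. If the domains of the conditions $\{p_n\}_{n\in\omega}$ form a $\Delta$-system with root $R$ and, for each $\alpha\in R$, all the names $p_n(\alpha)$ lie in one cell, then some condition forces that infinitely many $p_n$ belong to the generic filter.
\end{lemma}
\begin{proof}
Let $\mu=\kappa_{2J-3}$. There are at most $\mu$ cells at each $\alpha$ and, once $T_\alpha$ has been defined, they will be listed as $\{C_{\alpha,\zeta}\}_{\zeta\in\mu}$. Since $\mu^{\aleph_0}=\mu$ and $\Lambda\leq2^\mu$, the theorem of Engelking and Kar\l owicz \cite{EK} provides a set $\Gamma$ of $\mu$ functions from $\Lambda$ to $\mu$ such that every countable partial function from $\Lambda$ to $\mu$ extends to one of them. For $g\in\Gamma$, a {\em $g$-sequence} is a ground model sequence $\bar p=\{p_n\}_{n\in\omega}$ of conditions with pairwise disjoint domains such that, whenever $p_n(\alpha)$ is defined, $C_{\alpha,g(\alpha)}$ is centred and contains it. Let $A(\bar p)$ name $\{n:p_n\in G\}$.

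Along with the iteration, $\PP_\alpha$-names $\dot D^g_\alpha$ for nonprincipal ultrafilters on $\omega$, increasing with $\alpha\leq\Lambda$, will be chosen for all $g\in\Gamma$. If $\alpha$ is late then $|M_\alpha|\geq\mu$, and all the names $\dot D^g_\alpha$ are put into $M_\alpha$. As $M_\alpha$ is closed under countable sequences, the $\dot D_\alpha^g$-limit of any sequence from a cell at $\alpha$ then has a name in $T_\alpha$. The following are to be forced.
\begin{enumerate}
\item[(a)] $A(\bar p)\in\dot D^g_\alpha$ for every $g$-sequence $\bar p$ in $\PP_\alpha$.
\item[(b)] If $\alpha$ is late, $\{\dot q_n\}_{n\in\omega}$ is a ground model sequence from $C_{\alpha,g(\alpha)}$ and its $\dot D^g_\alpha$-limit belongs to the $Q_\alpha$-generic filter $G(\alpha)$, then $\{n:\dot q_n\in G(\alpha)\}\in\dot D^g_{\alpha+1}$.
\end{enumerate}
Only the finite intersection property has to be checked. At stage $\alpha+1$ clause (a) asks for nothing new, because at most one term of a $g$-sequence has $\alpha$ in its domain. Finitely many of the sets in (b) have a common point with any member of $D^g_\alpha$ by Lemma~\ref{limit} and genericity.

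Let $\beta$ be a limit and suppose that $q\in\PP_\beta$, finitely many $g$-sequences $\bar p^{\,j}$ in $\PP_\beta$, and a name $\dot A$ for a member of $\dot D^g_\alpha$ with $\alpha<\beta$ are given. It may be assumed that $q\in\PP_\alpha$. By (a) at $\alpha$ there are $n$ and $q'\leq q$ in $\PP_\alpha$ such that $q'$ forces $n\in\dot A$ and extends every $p^j_n\restriction\alpha$. At each coordinate from $\alpha$ on, the entries of the conditions $p_n^j$ lie in one centred cell. So, going through these finitely many coordinates in order, $q'$ can be extended to a condition below all the $p^j_n$. This forces $n\in\dot A\cap\bigcap_jA(\bar p^{\,j})$, and the construction is complete.

Given $\{p_n\}_{n\in\omega}$ as in the statement, choose $g\in\Gamma$ which selects the given cells on $R$ and makes the restrictions of the $p_n$ to $\Lambda\setminus R$ a $g$-sequence. For $\alpha\in R$ let $q(\alpha)$ name the $\dot D^g_\alpha$-limit of $\{p_n(\alpha)\}_{n\in\omega}$ if $\alpha$ is late, and let it be the common value otherwise. By (a) and (b), $q$ forces that $\{n:p_n\in G\}\in\dot D^g_\Lambda$.
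\end{proof}

\section{The Cohen Reals Remain Unbounded}

Each $c\in\omega^\omega$ determines a member $x_i(c)$ of the domain of $\sqsubset^i$. For $\in^*$, $\leq^*$ and $\neq^*$ let $x_i(c)=c$, and say that $y$ {\em handles $u$ at $n$} if $u\in y(n)$, $u\leq y(n)$ or $u\neq y(n)$ respectively. For $\sqsubset_\psi$ let $\{w_{n,u}\}_{u\in\omega}$ list the finite sets $w\subseteq2^{<\omega}$ such that $|w|_\psi\leq2^{-n}$. Let $x_i(c)=\bigcup_nw_{n,c(n)}$ and say that $y$ handles $u$ at $n$ if $y\in K_{w_{n,u}}$. Notice that a string belongs to $w_{n,c(n)}$ for only finitely many $n$. So, in every case, $x_i(c)\sqsubset^iy$ implies that $y$ handles $c(n)$ at $n$ for almost all $n$.

\begin{theor}\label{preserve}
For each $i\leq J$ it is forced by $\PP$ that, for every $y$, there are fewer than $\kappa_{2i}$ Cohen coordinates $\alpha$ such that $x_i(c_\alpha)\sqsubset^iy$.
\end{theor}
\begin{proof}
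Otherwise there is a name $\dot y$ such that, for $\kappa_{2i}$ Cohen coordinates $\alpha$, some condition $p^\alpha$ with $\alpha$ in its domain forces that $\dot y$ handles $c_\alpha(n)$ at $n$ for all $n\geq|p^\alpha(\alpha)|$. After thinning out to a set of the same size it may be assumed that
\begin{itemize}
\item the domains form a $\Delta$-system with root $R$, $\alpha\notin R$, and $p^\alpha(\alpha)$ is a fixed $s\in\omega^n$
\item if $\beta\in R$ is a Cohen coordinate or has type at most $i$, so that $|T_\beta|<\kappa_{2i}$, then $p^\alpha(\beta)$ does not depend on $\alpha$
\item if $\beta\in R$ has type greater than $i$ then all $p^\alpha(\beta)$ are forced to lie in one piece.
\end{itemize}
Let $p^\alpha_u$ be the result of replacing $p^\alpha(\alpha)$ with $s^\frown u$. It forces that $\dot y$ handles $u$ at $n$. Choose distinct $\alpha(u)$ from the remaining coordinates, for $u\in\omega$, and let $p_u=p_u^{\alpha(u)}$. Let $R'$ be the set of $\beta\in R$ of type greater than $i$ whose iterand is part of some $\QQ_{\varphi_j}$, and let $r=|R'|$. Let $k$ be an upper bound for the indices of the pieces used on $R'$.

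Given a finite $I\subseteq\omega$, a common extension of some of the $p_u$ with $u\in I$ can be built as follows. Go through the union of the domains in increasing order, shrinking $I$ along the way. On reaching $\beta$ there is $q\in\PP_\beta$ below $p_u\restriction\beta$ for each $u$ in the current set $I$. If $\beta\notin R'$ then there is at most one distinct entry at $\beta$ or the entries lie in a centred piece. An extension of $q$ then forces some member of $T_\beta$ to extend all of them, and $I$ is not changed. If $\beta\in R'$, pass to a generic extension by $\PP_\beta$ containing $q$ and choose there $I'\subseteq I$ such that $\bigcap_{u\in I'}K_{p_u(\beta)}$ has positive measure. Some extension of $q$ decides $I'$, as well as a name in $T_\beta$ for $\bigcup_{u\in I'}p_u(\beta)$, and the construction continues with $I'$. There are now four cases.
\medskip

\noindent{\bf Case 1.} The relation is $\sqsubset_\psi$ with $\psi=\varphi_j$. If $j<e$ let $\varphi=\min\{\varphi_{j+1},\dots,\varphi_e\}$. All entries at coordinates in $R'$ are forced to lie in $\QQ^k_\varphi$. By (\ref{chain}) and Corollary~\ref{smalllarge} there are $L$ and a finite $I$ such that $\{w_{n,u}:u\in I\}$ is an $r$-large family of subsets of $2^L$, listed without repetition. If $j=e$ then $r=0$ and the same is achieved by the singletons of $2^L$ for large $L$. Since largeness is absolute, each of the $r$ choices of $I'$ can be made so as to lose only one degree of largeness. The resulting condition forces that $\dot y\in K_a$ for every $a$ in a family covering $2^L$. These sets $K_a$ have no common point.
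\medskip

\noindent{\bf Case 2.} The relation is $\in^*$. This is the argument of Kamburelis \cite{kamb}. Among any $m$ sets of measure at least $1/k$ there are at least $m/k$ whose intersection has positive measure. Starting with $|I|>k^r2^n$ therefore yields a condition forcing that $|\dot y(n)|>2^n$.
\medskip

\noindent{\bf Case 3.} The relation is $\leq^*$. Lemma~\ref{ultra} applies to $\{p_u\}_{u\in\omega}$. It gives a condition forcing that $u\leq\dot y(n)$ for infinitely many $u$.
\medskip

\noindent{\bf Case 4.} The relation is $\neq^*$. Then $i=J$ and $p^\alpha\restriction R$ does not depend on $\alpha$. Extend it to a condition $q$ forcing $\dot y(n)=u$ for some $u$, and choose $\alpha$ such that the domains of $p^\alpha$ and $q$ meet only in $R$. Then $q$ is compatible with $p_u^\alpha$, which forces $\dot y(n)\neq u$.
\medskip

Each case has led to a contradiction.
\end{proof}

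\section{Passing to a Submodel}\label{submodel}

The cardinals on the right of the diagram will be separated by intersecting $\PP$ with a model. This method is due to Goldstern, Kellner, Mej\'{\i}a and Shelah \cite{GKMS}. It takes a simple form here because the $\kappa_j$ are consecutive. Fix uncountable regular cardinals $\nu_j\leq\chi$ for $0\leq j\leq2J+1$.

\begin{lemma}\label{model}
There is a model $N$ of size $\chi$, containing $\chi$ as a subset and any prescribed $z\in H(\Theta)$ as an element, such that $N\cap\kappa_j$ has cofinality $\nu_j$ for $0\leq j\leq 2J+1$.
\end{lemma}
\begin{proof}
Let $N_{2J+2}=H(\Theta)$. By downward induction on $j$, models $N_j$ of size $\kappa_{j-1}$ will be found such that $\kappa_{j-1}\cup\{z\}\subseteq N_j$ and $N_j\cap\kappa_i$ has cofinality $\nu_i$ for $j\leq i\leq 2J+1$. Given $N_{j+1}$, choose a cofinal subset of $N_{j+1}\cap\kappa_i$ of size $\nu_i$ for each $i>j$. Since $\kappa_{j-1}^{\aleph_0}=\kappa_{j-1}$ and $\kappa_j\subseteq N_{j+1}$, there is an increasing chain of length $\nu_j$ of models of size $\kappa_{j-1}$ inside $N_{j+1}$, all including these sets and $\kappa_{j-1}\cup\{z\}$, whose suprema in $\kappa_j$ are strictly increasing. The union is a model because $\nu_j$ has uncountable cofinality. Let it be $N_j$, and let $N=N_0$.
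\end{proof}

Fix such an $N$ containing the iteration and the cardinals $\kappa_j$.

\begin{lemma}\label{directed}
Let $0\leq i\leq j\leq2J+1$ and order $I_{i,j}=N\cap[\kappa_j]^{<\kappa_i}$ by inclusion. Then every subset of $I_{i,j}$ of size less than $\min\{\nu_i,\dots,\nu_j\}$ is bounded, and $I_{i,j}$ has a cofinal subset of size at most $\max\{\nu_i,\dots,\nu_j\}$.
\end{lemma}
\begin{proof}
Use induction on $j$. The ordinals in $N\cap\kappa_i$ are cofinal in $I_{i,i}$. Each member of $I_{i,j+1}$ is a subset of some $\beta\in N$ with $\kappa_j\leq\beta<\kappa_{j+1}$, and the set of these $\beta$ has cofinality $\nu_{j+1}$. For each of them, a bijection between $\beta$ and $\kappa_j$ belonging to $N$ shows that $\{A\in I_{i,j+1}:A\subseteq\beta\}$ is isomorphic to $I_{i,j}$. Both assertions follow.
\end{proof}

\begin{lemma}\label{values}
The partial order $\PP\cap N$ is ccc and forces that $\fc=\chi$ and that, for $i\leq J$,
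$$\fb(\sqsubset^i)=\min\{\nu_j:j\geq2i\}\qquad\text{and}\qquad\fd(\sqsubset^i)=\max\{\nu_j:j\geq2i\}.$$
\end{lemma}
\begin{proof}
An antichain of $\PP\cap N$ is an antichain of $\PP$, so it is countable and belongs to $N$. By elementarity, if it is maximal in $\PP\cap N$ then it is maximal in $\PP$. Hence $\PP\cap N$ is a complete suborder of $\PP$ and its nice names for reals are the nice $\PP$-names belonging to $N$. The relations are Borel, so whether they hold between two such names can be decided in the extension by $\PP$. There are $\chi$ such names and they include names for $\chi$ different Cohen reals. Therefore $\fc=\chi$.

Fix $i$ and an enumeration, in $N$, of the nice $\PP$-names for members of the domain of $\sqsubset^i$ in order type $\Lambda$. By ($*$) and elementarity, for each $A\in I_{2i,2J+1}$ there is a name in $N$ bounding all the names with index in $A$. Lemma~\ref{directed} now shows that $\fb(\sqsubset^i)$ is at least the minimum and $\fd(\sqsubset^i)$ is at most the maximum.

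For the converse let $j\geq2i$ and let $\dot x_\xi$ name $x_i(c_\alpha)$, where $\alpha$ is the $\xi$-th Cohen coordinate. Let $\dot y\in N$. By Theorem~\ref{preserve} and the ccc there is $\beta<\kappa_j$ such that $\dot y$ is forced to bound no $\dot x_\xi$ with $\beta\leq\xi<\kappa_j$, and there is such a $\beta$ in $N$. So if $C$ is cofinal in $N\cap\kappa_j$ and has order type $\nu_j$, then each real of the extension by $\PP\cap N$ bounds $x_\xi$ for fewer than $\nu_j$ ordinals $\xi\in C$. Since $\nu_j$ is regular, $\fb(\sqsubset^i)\leq\nu_j\leq\fd(\sqsubset^i)$.
\end{proof}

\section{The Relation $\prec$ is Optimal}

It remains to see what happens when $\psi\not\prec\varphi$. No forcing is used in this section. Fix a weight $\varphi$ and call a relation $\sqsubset$ {\em tame} if $\fb(\sqsubset)\geq\cov(\N_\varphi)$ and $\fd(\sqsubset)\leq\non(\N_\varphi)$.

Tameness is preserved by sequential composition \cite{blass}. In other words, suppose that $\sqsubset'$ and $\sqsubset''$ are tame and that there are maps $x\mapsto x'$, $(x,y')\mapsto x''$ and $(y',y'')\mapsto y$ such that $x'\sqsubset'y'$ and $x''\sqsubset''y''$ together imply $x\sqsubset y$. Then $\sqsubset$ is tame, because $\fb(\sqsubset)\geq\min\{\fb(\sqsubset'),\fb(\sqsubset'')\}$ and $\fd(\sqsubset)\leq\fd(\sqsubset')\cdot\fd(\sqsubset'')$.

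\begin{defin}
For $f\in\omega^\omega$ consider sequences $\{U_t\}_{t\in\omega}$ in which $U_t$ is a set of at most $2^{f(t)}$ binary strings of length $f(t)+t$. Say that a sequence $\{y_t\}_{t\in\omega}$ of strings of these lengths bounds $\{U_t\}_{t\in\omega}$ if $y_t\notin U_t$ for almost all $t$. Let $\mathcal F$ be the set of all $f$ for which this relation is tame.
\end{defin}

The restriction on $U_t$ says that its density is at most $2^{-t}$. By padding strings it is seen that if $f'\leq^*f\in\mathcal F$ then $f'\in\mathcal F$. The next lemma uses the standard probabilistic construction of a sampler, as in the theory of randomness extractors \cite{zuck}.

\begin{lemma}\label{sampler}
If $f,f'\in\mathcal F$, $g\in\omega^\omega$ is strictly increasing and $6(t+g(t)+2)\leq2^{f'(t-1)}$ for all large $t$, then $f\circ g\in\mathcal F$.
\end{lemma}
\begin{proof}
Fix a large $t$. Let $u=g(t)$ and $m=2^{f(u)}$, and let $Y'$, $Y''$ and $Y$ be the sets of strings of lengths $f(u)+u$, $f'(t-1)+t-1$ and $f(u)+t$ respectively. The hypothesis says that $|Y''|\geq3\cdot2^t(t+u+2)$. Given $\Phi_t:Y'\times Y''\to Y$ and $U\subseteq Y$, call $y'\in Y'$ bad for $U$ if $\{y'':\Phi_t(y',y'')\in U\}$ has density greater than $2^{1-t}$.

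Choose the values of $\Phi_t$ independently and uniformly. If $|U|=m$ then, by Chernoff's Inequality, the probability that $m$ given strings are all bad for $U$ is at most
$$\exp(-m|Y''|2^{-t}/3)\leq\exp(-m(t+u+2)).$$
The number of choices of $U$ and the strings is at most $(3\cdot2^t)^m(3\cdot2^u)^m$, which is less than $\exp(m(t+u+2))$. So $\Phi_t$ can be fixed in such a way that fewer than $m$ strings are bad for any set of size at most $m$.

Now let $\{U_t\}_{t\in\omega}$ be a sequence for $f\circ g$. Form a sequence for $f$ whose $g(t)$-th term, for large $t$, is the set of strings bad for $U_t$ and whose other terms are empty. Let $y'$ bound it. Form a sequence for $f'$ whose $(t-1)$-th term is $\{y'':\Phi_t(y'_{g(t)},y'')\in U_t\}$ whenever this set has density at most $2^{1-t}$, as it does for almost all $t$, and is empty otherwise. If $y''$ bounds this sequence then the strings $\Phi_t(y'_{g(t)},y''_{t-1})$ bound $\{U_t\}_{t\in\omega}$.
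\end{proof}

\begin{lemma}\label{iterates}
Every iterate of $F_\varphi$ belongs to $\mathcal F$.
\end{lemma}
\begin{proof}
For large $t$ let $L_t=\ell_\varphi(2^t/t^2)$ and $f_0(t)=L_t-t$. Since $\varphi(n)\leq2^{\gamma n}$ for large $n$, it follows that $L_t\geq(t-2\log_2t)/\gamma$. Also $L_t\geq\ell_\varphi(t)$. As $\gamma<1$ there is $c>0$ such that $f_0(t)\geq c(t+\ell_\varphi(t))$ for all large $t$. Moreover $\varphi(L_t)\leq2\varphi(L_t-1)\leq2^{t+1}/t^2$. So if $\{U_t\}_{t\in\omega}$ is a sequence for $f_0$ and $v=\bigcup_tU_t$ then $|v|_\varphi<\infty$. If $v\sqsubset_\varphi y$ then $y\restriction L_t\notin U_t$ for almost all $t$. Hence $f_0\in\mathcal F$.

Lemma~\ref{sampler}, with $f=f'=f_0$ and $g(t)=t^2$, shows that $t\mapsto f_0(t^2)$ is in $\mathcal F$. Therefore so are the identity and the strictly increasing function $f_1(t)=3t+\lfloor c\ell_\varphi(t)\rfloor$. Taking $f'=f_1$ shows that if $f\in\mathcal F$ then $t\mapsto f(t+1)$ and $t\mapsto f(4^t)$ are in $\mathcal F$. In particular $t\mapsto 4^t$ is in $\mathcal F$. If $g\in\mathcal F$ is strictly increasing then Lemma~\ref{sampler} applies with $f'(t)=g(t+1)$, and so $f\circ g\in\mathcal F$ for all $f\in\mathcal F$. Since $F_\varphi\leq^*4^{f_1}$ it follows that $F_\varphi\in\mathcal F$ and, as it is strictly increasing, so are its iterates.
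\end{proof}

The division into even and odd blocks in the next proof comes from Bartoszy\'nski's decomposition of a null set into two small sets \cite[Section 2.5]{BJ}.

\begin{theor}\label{zfc}
If $\psi$ is a weight and $\psi\not\prec\varphi$ then $\cov(\N_\varphi)\leq\cov(\N_\psi)$ and $\non(\N_\psi)\leq\non(\N_\varphi)$.
\end{theor}
\begin{proof}
It must be shown that $\sqsubset_\psi$ is tame. Choose $j$ such that $\psi(F^j_\varphi(t))>t$ for all large $t$ and let $E=F_\varphi^{j+2}$. Choose $n_0\geq1$ such that $\psi(E(t))\geq32^t$ for $t\geq n_0$. Let $n_{i+1}=E(n_i)$ and let $B_i$ be the set of binary strings indexed by $[n_i,n_{i+1})$.

Suppose that $|v|_\psi<\infty$. After removing finitely many strings it may be assumed that $|v|_\psi\leq1$. For $i\geq1$ the set $\bigcup\{[\tau]:\tau\in v,\ n_i\leq|\tau|<n_{i+1}\}$ has measure at most $1/\psi(n_i)\leq32^{-n_{i-1}}$ and depends only on the coordinates below $n_{i+1}$. So its projection $V_i\subseteq B_{i-1}\times B_i$ has density at most $16^{-n_{i-1}}$. It suffices to choose $y_i\in B_i$ such that $(y_{i-1},y_i)\notin V_i$ for almost all $i$, because the concatenation $y$ of $n_0$ zeros and the $y_i$ then satisfies $v\sqsubset_\psi y$.

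One of the two factors of $B_{i-1}\times B_i$ has an even index. Call a string in that factor bad for $V_i$ if the corresponding section of $V_i$ has density greater than $4^{-n_{i-1}}$. The bad strings have density at most $4^{-n_{i-1}}$. First choose $y_i$ for even $i$ so that, for almost all such $i$, it is bad for neither $V_i$ nor $V_{i+1}$. Then choose $y_i$ for odd $i$ so that, for almost all such $i$, it avoids the section of $V_i$ at $y_{i-1}$ and the section of $V_{i+1}$ at $y_{i+1}$. In both rounds, for almost all $i$, the subset of $B_i$ to be avoided has density at most $2\cdot4^{-t}\leq2^{-t}$, where $t=n_{i-1}$, and its strings have length at most $E^2(t)$. After padding, each round is therefore an instance of the relation associated with $E^2$, which is tame by Lemma~\ref{iterates}. So $\sqsubset_\psi$ is tame by sequential composition.
\end{proof}

\section{Conclusion}

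The two questions of the introduction can now be answered.

\begin{theor}\label{main}
Assume GCH. Let $\varphi_1,\dots,\varphi_e$ be weights satisfying {\rm(\ref{chain})} and let $\sqsubset^0,\dots,\sqsubset^J$ be either of the lists {\rm(\ref{lists})}. Suppose that
$$b_0\leq b_1\leq\dots\leq b_J\leq d_J\leq\dots\leq d_1\leq d_0$$
are uncountable regular cardinals and that $\chi=\chi^{\aleph_0}\geq d_0$. Then there is a cofinality preserving generic extension in which $\fc=\chi$, and $\fb(\sqsubset^i)=b_i$ and $\fd(\sqsubset^i)=d_i$ for every $i\leq J$.
\end{theor}
\begin{proof}
Define $\Lambda$ from $\chi$ as in Section~\ref{iteration} and add $\Lambda$ Cohen subsets of $\omega_1$ with countable conditions. This preserves cofinalities, adds no countable sequences and makes $\Lambda^{<\Lambda}=\Lambda=2^{\aleph_1}$. Construct $\PP$ in this extension and apply Lemma~\ref{values} with $\nu_{2i}=b_i$ and $\nu_{2i+1}=d_i$.
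\end{proof}

\begin{corol}\label{dichotomy}
For weights $\psi$ and $\varphi$ the following are equivalent:
\begin{enumerate}
\item $\psi\prec\varphi$
\item $\cov(\N_\psi)<\cov(\N_\varphi)$ in some generic extension
\item $\non(\N_\varphi)<\non(\N_\psi)$ in some generic extension.
\end{enumerate}
\end{corol}
\begin{proof}
The relation $\prec$ is absolute, so Theorem~\ref{zfc} shows that each of the last two statements implies the first. For the converse use Theorem~\ref{main} with $\varphi_1=\psi$, $\varphi_2=\varphi$ and distinct cardinals below $\aleph_\omega$. Only finitely many instances of GCH are then used and these can be forced beforehand.
\end{proof}

\begin{corol}
Let $0<s<1$ and let $\psi$ be a weight. If $\psi$ eventually exceeds some iterate of $\log_2$ then $\cov(\N_\psi)=\cov(\N^s)$ and $\non(\N_\psi)=\non(\N^s)$. If it does not, then in some generic extension
\begin{multline*}
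\aleph_1<\add(\N)<\cov(\N)<\cov(\N_\psi)<\cov(\N^s)<\fb<\non(\M)\\
<\cov(\M)<\fd<\non(\N^s)<\non(\N_\psi)<\non(\N)<\cof(\N)<\fc
\end{multline*}
and in another the same holds with $\cov(\N^s)$ and $\fb$, as well as $\fd$ and $\non(\N^s)$, interchanged.
\end{corol}
\begin{proof}
Let $\varphi(n)=2^{(1-s)n}$. Then $\varphi(F_\psi(t))\geq\varphi(2^t)>t$ for large $t$, so $\varphi\not\prec\psi$. Also $2^t\leq F_\varphi(t)\leq2^{2^t}$ for large $t$. Write $\log^{(j)}$ for the $j$-th iterate of $\log_2$. If $\psi(F^j_\varphi(t))\leq t$ and $n$ is the integer with $\log^{(j)}n=t$ then $\psi(n)\leq\log^{(j)}n$. Conversely, if $n$ is large, $\psi(n)\leq\log^{(2j+1)}n$ and $t=\lceil\log^{(2j+1)}n\rceil$, then $F_\varphi^j(t)\leq n$ and so $\psi(F^j_\varphi(t))\leq t$. Hence $\psi\prec\varphi$ if and only if $\psi$ eventually exceeds no iterate of the logarithm. The first assertion now follows from two applications of Theorem~\ref{zfc}, and the second from Theorem~\ref{main} as in Corollary~\ref{dichotomy}.
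\end{proof}

\end{document}
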